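\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\bydef}{\overset{\mathrm{def}}{=}}
\newcommand{\step}[2]{\par\smallskip\noindent\emph{\underline{Step #1:} #2.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Euler--Poisson waves by shooting]
{Smooth and singular Euler--Poisson waves by shooting from the trough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study periodic traveling waves of the one-dimensional Euler--Poisson system
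for ions with Boltzmann electrons. Guelmame, Hmidi, Houamed and Rousset proved
that a global branch of smooth waves leaves the constant state and ends at a
wave with a corner at each crest. We give a short proof of their result that
uses no bifurcation theory.

The main step is a sign property of a scalar differential equation. When the
minimum of the electric potential is held fixed, the condition that prescribes
the period is nondegenerate with respect to the speed. The implicit function
theorem then produces the entire branch as an analytic graph. The argument
covers every period, and it shows that the whole branch converges to the
singular wave.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In many weakly dispersive models, a family of smooth periodic waves terminates
at a highest wave whose crest is singular. The Stokes waves of hydrodynamics are
the classical example. This paper concerns the same phenomenon for ion-acoustic
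waves in a plasma whose electrons are in thermal equilibrium. The model is the
Euler--Poisson system
\begin{equation}\label{EP}\tag{EP}
\begin{cases}
\partial_t\rho+\partial_x(\rho u)=0,\\
\partial_t u+\partial_x\big(\tfrac12u^2+p(\rho)+\phi\big)=0,\\
-\partial_x^2\phi+\e^\phi=\rho,
\end{cases}
\qquad x\in\T\bydef\R/L\Z,
\end{equation}
for the ion density $\rho>0$, the ion velocity $u$ and the electric potential
$\phi$. The function $p$ determines the pressure $P$ by
$P'(\rho)=\rho p'(\rho)$.

Guelmame, Hmidi, Houamed and Rousset \cite{GHHR} recently constructed a global
curve of smooth $L$-periodic traveling waves of \eqref{EP}, together with a
limiting wave that has a corner. Their result holds for a large class of
pressures and for all but at most eight values of $L$. Its proof treats the
problem as a nonlocal equation for $\rho$ and applies analytic global
bifurcation theory in a Banach space. Our aim is to prove the same result, for
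every $L$, by an elementary study of the ordinary differential equation
satisfied by $\phi$.

\subsection{The traveling wave equation}

After a Galilean change of frame, a traveling wave is stationary. The quantities
$\rho u$ and $\frac12u^2+p(\rho)+\phi$ are then constant. As in \cite{GHHR}, we
give them the values they take at the state $(\rho,u,\phi)=(1,c,0)$. Thus
$u=c/\rho$, and the remaining equation is
\begin{equation}\label{main}
\mathcal G_c(\rho)+\mathcal H^{-1}(\rho)=0,
\end{equation}
where
\[
\mathcal G_c(\xi)\bydef\tfrac{c^2}{2}\big(\xi^{-2}-1\big)+p(\xi)-p(1),
\qquad
\mathcal H(\phi)\bydef-\phi''+\e^\phi .
\]
The map $\mathcal H$ is injective on $C^2(\T)$, because
$\mathcal H(\phi_1)=\mathcal H(\phi_2)$ implies
\[
\int_\T\Big((\phi_1'-\phi_2')^2+(\e^{\phi_1}-\e^{\phi_2})(\phi_1-\phi_2)\Big)\ud x=0 .
\]
Hence \eqref{main} says exactly that $\phi=-\mathcal G_c(\rho)$ belongs to
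$C^2(\T)$ and satisfies $\mathcal H(\phi)=\rho$. We shall construct $\phi$
directly, so nothing else about $\mathcal H^{-1}$ is needed.

\subsection{Assumptions on the pressure}

We assume that $p$ is real analytic on $(0,\infty)$ and that
$q(\xi)\bydef\xi^3p'(\xi)$ satisfies
\begin{equation}\label{hyp}
q'>0\ \text{ on }(0,\infty),\qquad
\lim_{\xi\to0^+}q(\xi)=0,\qquad
\lim_{\xi\to\infty}q(\xi)=\infty .
\end{equation}
For $c\neq0$, let $a^*(c)\bydef q^{-1}(c^2)$. Since
$\mathcal G_c'(\xi)=(q(\xi)-c^2)/\xi^3$, the point $a=a^*(c)$ is the only
critical point of $\mathcal G_c$, and
\begin{equation}\label{nondeg}
\mathcal G_c''(a)=q'(a)/a^3>0 .
\end{equation}

\begin{remark}[Comparison of the assumptions]
The hypotheses of \cite{GHHR} are analyticity, $p'>0$, $3p'+\xi p''>0$,
$q(0^+)=0$, and
\[
\lim_{\xi\to\infty}
\frac{\xi\big(q(\xi)-2(p(\xi)-p(1))-2\log\xi\big)}{1+\max_{[1,\xi]}p'}=\infty .
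\]
They imply \eqref{hyp}. Indeed, $q'=\xi^2(3p'+\xi p'')$, and the last condition
forces $q(\xi)>2\log\xi$ for large $\xi$.
\end{remark}

\subsection{Main results}

The following two statements contain Theorems 1.1 and 1.2 of \cite{GHHR}. The
first one describes the smooth waves.

\begin{theorem}[Global branch of smooth waves]\label{thm:branch}
Let $p$ be real analytic and satisfy \eqref{hyp}. There is $\delta_0\in(0,1)$,
depending only on $p$, such that for every $L>0$ the equation \eqref{main} has a
family of solutions
$(c_s,\rho_s)_{s\in[0,\infty)}\subset\R\times C^\infty(\T)$ with the following
properties.
\begin{enumerate}[label=(\roman*)]
\item Shape: $\rho_s$ is even and $L$-periodic, and $\rho_s'>0$ on $(-L/2,0)$
when $s>0$.
\item Bounds: $\delta_0<\rho_s<a^*(c_s)$ on $\T$ for every $s\geqslant0$.
\item Starting point: $\rho_0=1$ and
$c_0=\pm\sqrt{p'(1)+\frac{1}{1+(2\pi/L)^2}}$, with either choice of sign.
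\item Analyticity: the map $s\mapsto(c_s,\rho_s)$ is injective and real
analytic, with values in $\R\times C^k(\T)$ for every $k\geqslant0$.
\end{enumerate}
\end{theorem}

\begin{remark}[About the exceptional periods]
The periods excluded in \cite{GHHR} are those at which the second derivative of
the speed along the branch might vanish at $s=0$. The authors conjecture that
their theorem needs no such exclusion, and Theorem \ref{thm:branch} confirms
this. We make no claim about that second derivative, which plays no role here.
\end{remark}

The second statement describes the end of the branch. In \cite{GHHR}, the
convergence is obtained along a subsequence.

\begin{theorem}[The singular wave]\label{thm:limit}
As $s\to\infty$, the pair $(c_s,\rho_s)$ converges in $\R\times C(\T)$ to a
solution $(c_\infty,\rho_\infty)$ of \eqref{main}, with
$\rho_\infty\in W^{1,\infty}(\T)\cap C^\infty(\R\setminus L\Z)$. Writing
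$a=a^*(c_\infty)$, we have
\[
\delta_0<\rho_\infty<a\ \text{ on }\R\setminus L\Z,
\qquad
\rho_\infty=a\ \text{ on }L\Z .
\]
Each crest is a corner: $a-\rho_\infty(x)=\theta|x|+\mathcal O(x^2)$ as
$x\to0$, where
\begin{equation}\label{theta}
\theta
=\sqrt{\frac{-\partial_x^2\mathcal H^{-1}(\rho_\infty)(0)}{\mathcal G_{c_\infty}''(a)}}
=\sqrt{\frac{a-\e^{-\mathcal G_{c_\infty}(a)}}{\mathcal G_{c_\infty}''(a)}}>0 .
\end{equation}
\end{theorem}

Only $c^2$ appears in \eqref{main}, so we take $c>0$ from now on.

\subsection{Method and connections with earlier works}

The proof in \cite{GHHR} follows the approach developed for the Whitham equation
\cite{EW}, which rests on the theorems of Crandall--Rabinowitz \cite{CR} and
Buffoni--Toland \cite{BT}. It requires a solvability theory for $\mathcal H$,
kernel estimates, H\"older bounds, Fredholm properties, a third-order expansion
at the bifurcation point, and an argument in cones to exclude closed loops. We
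use none of these, and no result of \cite{GHHR}.

We start from the classical reduction to a Newton equation for $\phi$, which
goes back to Sagdeev \cite{Sag}. See \cite{CDMS,BK} for phase plane studies with
isothermal pressure. For that pressure, Bae, Moon and Woo \cite{BMW} used the
first integral to study the peaked \emph{solitary} wave, and they obtained the
slope \eqref{theta} in that setting. Proposition \ref{prop:corner} below is a
computation of the same kind. For the electronic Euler--Poisson system, Noble,
Rodrigues and Sun \cite{NRS} observed that the periodic waves end at a peaked
one.

The phase plane readily supplies periodic orbits. The difficulty is to show that
those of a \emph{prescribed} period contain a curve joining the equilibrium to a
peaked wave. For the generalized reduced Ostrovsky equation \cite{GP} and for a
shallow water model \cite{LP}, this was done by proving that the period is
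monotone in the energy or in the speed. Those arguments use the explicit form of
the nonlinearity, whereas our pressure is general.

Our contribution is a choice of parameter for which monotonicity follows from
convexity. We release the solution at rest from the value $\phi=-b$ at $x=-L/2$,
and we ask that $\phi'(0)=0$. Proposition \ref{prop:trans} shows that, at every
smooth wave, $\phi'(0)$ has a positive derivative with respect to $c^2$ when $b$
is fixed. The branch is therefore a graph over $b$. It cannot turn back, split
or close up, and it continues until the crest becomes singular.

The tools behind that proposition are classical. Controlling the variation of a
shooting solution by Wronskians is familiar from uniqueness proofs for ground
states \cite{Cof}. The condition $tg'(t)\geqslant g(t)$ on a restoring force $g$
is standard in the study of period functions \cite{Opi}. The two turning points
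of an orbit are compared through the asymmetry of the potential well, as in
\cite[Proposition~1]{GP}.

\subsection{Organization of the paper}

Section \ref{sec:prelim} introduces the differential equation, and Section
\ref{sec:waves} derives the a priori properties of its periodic solutions.
Section \ref{sec:local} proves the sign property and deduces the local structure
of the set of waves. Section \ref{sec:global} completes the proofs of both
theorems. The appendix states the two textbook facts about analytic maps that we
use.

\section{Preliminaries}\label{sec:prelim}

Set $\ell\bydef L/2$. We replace the speed by the parameter
\[
\mu\bydef c^2-p'(1),
\]
and we only consider $\mu\in[0,1]$. The critical density
$a_\mu\bydef a^*(c)=q^{-1}(q(1)+\mu)$ is an increasing analytic function of
$\mu$, with $a_0=1$. We also put
\[
F_\mu\bydef-\mathcal G_c,\qquad
\tau_\mu\bydef F_\mu(a_\mu),\qquad
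A(\xi)\bydef\tfrac12\big(\xi+\xi^{-1}\big).
\]
The function $A$ is strictly convex on $(0,\infty)$, has its minimum at $1$, and
satisfies $A(1/\xi)=A(\xi)$. Direct computation gives
\begin{equation}\label{F}
F_\mu=F_0+\mu A',\qquad F_\mu(1)=0,\qquad F_\mu'(1)=\mu,\qquad
\xi F_\mu'(\xi)=\frac{c^2-q(\xi)}{\xi^2}.
\end{equation}
On $(0,a_\mu]$, the last expression is a product of two nonnegative decreasing
functions, and it decreases from $+\infty$ to $0$. Thus $F_\mu$ is an increasing
bijection from $(0,a_\mu]$ onto $(-\infty,\tau_\mu]$, and it is a concave
function of $\log\xi$ there. Note that $\tau_0=0$, while $\tau_\mu>0$ for
$\mu>0$.

Let $R_\mu:(-\infty,\tau_\mu]\to(0,a_\mu]$ be the inverse bijection, and define
\[
g_\mu(t)\bydef R_\mu(t)-\e^t .
\]
If $\phi\in C^2(\T)$ satisfies $\phi\leqslant\tau_\mu$ and
\begin{equation}\label{ode}
\phi''+g_\mu(\phi)=0,
\end{equation}
then $\rho=R_\mu(\phi)$ solves \eqref{main}. By the implicit function theorem,
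$R_\mu(t)$ is analytic in $(\mu,t)$ where $t<\tau_\mu$. Differentiating
$F_\mu(R_\mu(t))=t$ in that region, we find
\begin{equation}\label{dR}
R_\mu'>0,\qquad \partial_\mu g_\mu=-R_\mu'\,A'(R_\mu).
\end{equation}
We omit the subscript $\mu$ from $F$, $R$ and $g$ when $\mu$ is fixed.

\begin{lemma}[The restoring force]\label{lem:force}
Let $\mu\in[0,1]$.
\begin{enumerate}[label=(\alph*)]
\item The function $\log R_\mu$ is convex and vanishes at $0$. If $\mu>0$, then
$R_\mu(t)\geqslant\e^{t/\mu}$ for all $t\leqslant\tau_\mu$.
\item If $0<\mu<1$, then $t\,g_\mu'(t)\geqslant g_\mu(t)>0$ for
$0<t<\tau_\mu$.
\item There is $\delta_0\in(0,1)$, depending only on $p$, such that
$F_\mu(\xi)\leqslant\log\xi$ for $0<\xi\leqslant\delta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $h=\log R$ is the inverse of the increasing concave function
$y\mapsto F(\e^y)$, so it is convex, and $h(0)=0$. If $\mu>0$, then
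$h'(0)=1/\mu$, and hence $h(t)\geqslant t/\mu$. This proves (a).

If $0<\mu<1$, then $h'>1$ and $h(t)\geqslant t$ on $[0,\tau_\mu)$. Therefore
$g''=(h''+h'^2)\e^h-\e^t>0$ on that interval. Since $g(0)=0$ and
$g'(0)=1/\mu-1>0$, we obtain (b).

Finally, $\xi F_0'(\xi)\to\infty$ as $\xi\to0^+$, so
$F_0(\xi)-\log\xi\to-\infty$. As $F_\mu\leqslant F_0$ on $(0,1]$ by \eqref{F},
this gives (c).
\end{proof}

\section{A priori properties of traveling waves}\label{sec:waves}

We call \emph{wave} a pair $(\mu,\phi)\in[0,1]\times C^2(\T)$ such that
$\phi\leqslant\tau_\mu$ is an even, nonconstant solution of \eqref{ode}, is
nondecreasing on $[-\ell,0]$, and satisfies $\phi(-\ell)<0$. For a wave we write
\[
b\bydef-\phi(-\ell),\qquad \rho\bydef R_\mu(\phi),\qquad
m\bydef\rho(-\ell)=\min\rho,
\]
and we call $b$ its \emph{depth}. The wave is \emph{smooth} if
$\phi(0)<\tau_\mu$, and \emph{peaked} if $\phi(0)=\tau_\mu$. The functions
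$\phi$ and $\rho$ are analytic wherever $\phi<\tau_\mu$. By symmetry
$\phi'(-\ell)=\phi'(0)=0$, so \eqref{ode} has the first integral
\begin{equation}\label{energy}
\tfrac12\phi'(x)^2=\int_{\phi(x)}^{\phi(0)}g(t)\ud t,
\qquad\text{and in particular}\qquad
\int_{-b}^{\phi(0)}g(t)\ud t=0 .
\end{equation}

\subsection{Bounds and compactness}

The next proposition applies to smooth and peaked waves alike. Its last
inequality is the main input of Section \ref{sec:local}.

\begin{proposition}[Shape and size]\label{prop:shape}
Every wave satisfies $0<\mu<1$, $\phi(0)>0$, and
\begin{equation}\label{shape}
\phi''(0)<0<\phi''(-\ell),\qquad \phi'>0\ \text{ on }(-\ell,0).
\end{equation}
Moreover, at every point of $\T$,
\begin{gather}
\delta_0<m<\e^\phi<1/m,\label{bounds}\\
A(\rho)-A(m)<A'(\rho)\,g(\phi).\label{key}
\end{gather}
\end{proposition}

\begin{proof}
We first determine the sign of the force, and then compare the crest with the
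trough.

\step{1}{Shape}
At the minimum of $\phi$ we have $g(-b)=-\phi''(-\ell)\leqslant0$. The function
$g$ is smooth near $-b$. If $g(-b)$ were zero, local uniqueness for \eqref{ode}
would make the set $\{\phi=-b\}$ open as well as closed, and $\phi$ would be
constant. Hence $g(-b)<0$.

The convex function $\log R(t)-t$ has the same sign as $g(t)$. It is negative at
$-b$ and zero at $0$. Consequently,
\begin{equation}\label{sign}
g<0\ \text{ on }[-b,0),\qquad g>0\ \text{ on }(0,\tau_\mu].
\end{equation}
Since $\int_\T g(\phi)\ud x=0$, we must have $\phi(0)>0$. Thus $\tau_\mu>0$,
that is, $\mu>0$. Lemma \ref{lem:force}(a) then gives
$\e^{-b/\mu}\leqslant R(-b)<\e^{-b}$, so $\mu<1$.

The two inequalities for $\phi''$ in \eqref{shape} follow from \eqref{sign}. For
$x\in(-\ell,0)$, we have $\phi'(x)=-\int_{-\ell}^xg(\phi)>0$ if
$\phi(x)\leqslant0$, and $\phi'(x)=\int_x^0g(\phi)>0$ otherwise.

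\step{2}{Size}
The inequality $g(-b)<0$ reads $m<\e^{-b}$, or $\log m<F(m)$. By Lemma
\ref{lem:force}(c), $m>\delta_0$. Next, $\phi(0)<b$, for otherwise
\eqref{energy}, \eqref{sign} and Lemma \ref{lem:force}(a) would give
\[
0=\int_{-b}^{\phi(0)}g(t)\ud t
\geqslant\int_{-b}^{b}\big(\e^{t/\mu}-\e^t\big)\ud t
=2\int_0^b\big(\cosh(t/\mu)-\cosh t\big)\ud t>0 .
\]
Therefore $m<\e^{-b}\leqslant\e^\phi<\e^b<1/m$, which proves \eqref{bounds}. As
$A$ is strictly convex and $A(m)=A(1/m)$, we deduce that
\[
A(m)>A(\e^\phi)\geqslant A(\rho)-A'(\rho)(\rho-\e^\phi).
\]
This is \eqref{key}, because $\rho-\e^\phi=g(\phi)$.
\end{proof}

\begin{lemma}[Compactness]\label{lem:compact}
Let $(\mu_n,\phi_n)$ be waves whose depths converge to some $b>0$. Along a
subsequence, they converge in $\R\times C^2(\T)$ to a wave of depth $b$, and
their densities converge uniformly to its density.
\end{lemma}

\begin{proof}
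We have $|\phi_n|\leqslant\log(1/\delta_0)$ and $\delta_0<\rho_n\leqslant a_1$,
so $\phi_n''=\e^{\phi_n}-\rho_n$ is uniformly bounded. By the Arzel\`a--Ascoli
theorem, we may assume that $\mu_n\to\mu$ and that $\phi_n\to\phi$ uniformly.

The map $(\nu,\xi)\mapsto(\nu,F_\nu(\xi))$ is a continuous injection on the
compact set $\{0\leqslant\nu\leqslant1,\ \delta_0\leqslant\xi\leqslant a_\nu\}$.
Its image is therefore compact, and its inverse is uniformly continuous. Hence
$\phi\leqslant\tau_\mu$ and $\rho_n\to R_\mu(\phi)$ uniformly. It follows that
$\phi_n\to\phi$ in $C^2(\T)$ and that $\phi$ solves \eqref{ode}. The limit is
even and nondecreasing on $[-\ell,0]$. It is nonconstant because
$\phi(-\ell)=-b<0\leqslant\phi(0)$.
\end{proof}

\subsection{The crest of a peaked wave}

The regularity of a peaked wave can be read from the first integral.

\begin{proposition}[Corner at the crest]\label{prop:corner}
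Let $(\mu,\phi)$ be a peaked wave, and let $a=a_\mu$. Then $\rho$ is Lipschitz
on $\T$, and it is analytic and smaller than $a$ on $\R\setminus L\Z$. As
$x\to0$,
\[
a-\rho(x)=\theta|x|+\mathcal O(x^2),\qquad
\theta\bydef\sqrt{\frac{-\phi''(0)}{\mathcal G_c''(a)}}
=\sqrt{\frac{a-\e^{-\mathcal G_c(a)}}{\mathcal G_c''(a)}}>0 .
\]
\end{proposition}

\begin{proof}
By \eqref{shape}, $\phi<\tau_\mu$ outside $L\Z$, so $\rho$ is analytic and
smaller than $a$ there. Substituting $\phi=F(\rho)$ in \eqref{energy}, we obtain
on $(-\ell,0)$
\[
(\rho')^2=\frac{2}{F'(\rho)^2}\int_\rho^a\big(\xi-\e^{F(\xi)}\big)F'(\xi)\ud\xi .
\]
The numbers $\kappa=\mathcal G_c''(a)$ and $\gamma=a-\e^{F(a)}=-\phi''(0)$ are
positive, by \eqref{nondeg} and \eqref{shape}. As $\xi\to a$,
\[
F'(\xi)=\kappa(a-\xi)+\mathcal O\big((a-\xi)^2\big),\qquad
\xi-\e^{F(\xi)}=\gamma+\mathcal O(a-\xi).
\]
Hence $(\rho')^2=\gamma/\kappa+\mathcal O(a-\rho)$. Since $\rho'>0$, this gives
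$\rho'=\theta+\mathcal O(a-\rho)$ on $(-\ell,0)$. In particular $\rho'$ is
bounded, so the even continuous function $\rho$ is Lipschitz. Then
$a-\rho=\mathcal O(|x|)$, and thus $\rho'=\theta+\mathcal O(|x|)$ on
$(-\ell,0)$. Integration and evenness give the expansion.
\end{proof}

\section{Local structure of the set of waves}\label{sec:local}

Let $\Phi(\cdot\,;\mu,b)$ be the maximal solution, with values in
$(-\infty,\tau_\mu)$, of
\begin{equation}\label{ivp}
\Phi''+g_\mu(\Phi)=0,\qquad \Phi(-\ell)=-b,\qquad \Phi'(-\ell)=0 .
\end{equation}
Let $\mathcal U$ be the set of $(\mu,b)\in(0,1)\times\R$ for which it is defined
on $[-\ell,0]$. By Theorem \ref{thm:flow}, $\mathcal U$ is open and $\Phi$ is
analytic in $(x,\mu,b)$. A wave $(\mu,\phi)$ of depth $b$ coincides with
$\Phi(\cdot\,;\mu,b)$ on $[-\ell,0)$, so it is determined by $(\mu,b)$.

\subsection{Transversality}

We now prove the central estimate of the paper.

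\begin{proposition}[Transversality at fixed depth]\label{prop:trans}
Let $(\mu,\phi)$ be a smooth wave of depth $b$. Then
$\psi\bydef\partial_\mu\Phi(\cdot\,;\mu,b)$ satisfies $\psi'(0)>0$.
\end{proposition}

\begin{proof}
Differentiating \eqref{ivp} in $\mu$ and using \eqref{dR}, we get
\begin{equation}\label{var}
\psi''+g'(\phi)\psi=R'(\phi)A'(\rho),\qquad \psi(-\ell)=\psi'(-\ell)=0 .
\end{equation}
The function $\phi'$ solves the corresponding homogeneous equation. Hence
\[
(\phi'\psi'-\phi''\psi)'=\phi'R'(\phi)A'(\rho)=\big(A(\rho)\big)',
\]
and integration from $-\ell$ yields
\begin{equation}\label{wronski}
\phi'\psi'-\phi''\psi=A(\rho)-A(m).
\end{equation}
Let $x_1$ be the unique zero of $\phi$ in $(-\ell,0)$, so that $\rho(x_1)=1$. We
argue in three steps.

\step{1}{We have $\psi(x_1)<0$}
On $(-\ell,x_1]$ we have $m<\rho\leqslant1$, and hence $A(\rho)<A(m)$. By
\eqref{wronski}, the quotient $\psi/\phi'$ is strictly decreasing on that
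interval. Its limit at $-\ell$ is $\psi'(-\ell)/\phi''(-\ell)=0$, so it is
negative at $x_1$.

\step{2}{At every zero of $\psi'$ in $(x_1,0]$ we have $\psi''>0$}
At such a point $A'(\rho)$ is positive, and so are $g(\phi)$ and $g'(\phi)$ by
Lemma \ref{lem:force}(b). From \eqref{wronski} and \eqref{key},
\[
g(\phi)\,\psi=A(\rho)-A(m)<A'(\rho)\,g(\phi),
\]
so $\psi<A'(\rho)$. Equation \eqref{var} then gives
\[
\psi''>\big(R'(\phi)-g'(\phi)\big)A'(\rho)=\e^\phi A'(\rho)>0 .
\]

\step{3}{Conclusion}
Suppose that $\psi'(0)\leqslant0$. If $\psi'$ were positive at some point of
$(x_1,0)$, its next zero would lie in $(x_1,0]$ and would satisfy
$\psi''\leqslant0$, contrary to Step 2. Thus $\psi'\leqslant0$ on $[x_1,0]$, and
Step 1 shows that $\psi<0$ on $[x_1,0]$. By \eqref{ode}, \eqref{var} and Lemma
\ref{lem:force}(b),
\[
(\phi\psi'-\phi'\psi)'
=\phi R'(\phi)A'(\rho)-\big(\phi g'(\phi)-g(\phi)\big)\psi\geqslant0
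\qquad\text{on }[x_1,0].
\]
Since $\phi(x_1)=0$ and $\phi'(0)=0$, integration gives
\[
\phi(0)\psi'(0)\geqslant-\phi'(x_1)\psi(x_1)>0 .
\]
As $\phi(0)>0$, this contradicts $\psi'(0)\leqslant0$.
\end{proof}

\subsection{Local curves}

To treat the equilibrium together with the waves, we divide by the depth. Since
$\Phi(\cdot\,;\mu,0)=0$, the function $w\bydef\Phi/b$ extends analytically to
$b=0$. There it equals $\partial_b\Phi$, which solves the linearization of
\eqref{ivp} at zero. Thus
\begin{equation}\label{linear}
w(x;\mu,0)=-\cos\big(\omega(x+\ell)\big),\qquad
\omega\bydef\sqrt{g_\mu'(0)}=\sqrt{1/\mu-1}.
\end{equation}
Set $S(\mu,b)\bydef w'(0;\mu,b)$. Let $\mathcal Z$ be the set of
$(\mu,b)\in\mathcal U$ such that $S(\mu,b)=0$ and
\begin{equation}\label{open}
w''(0)<0<w''(-\ell),\qquad w'>0\ \text{ on }(-\ell,0).
\end{equation}

The points of $\mathcal Z$ with $b>0$ are exactly the parameters of the smooth
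waves. One inclusion is Proposition \ref{prop:shape}. For the other, a solution
of \eqref{ivp} with $\Phi'(0)=0$ is symmetric about $-\ell$ and about $0$, by
uniqueness, so it is even and $L$-periodic. By \eqref{linear} with
$\omega=\pi/\ell$, the set $\mathcal Z$ also contains the point $(\mu_L,0)$,
where
\[
\mu_L\bydef\frac{1}{1+(2\pi/L)^2}.
\]

\begin{proposition}[Local graph property]\label{prop:local}
Near each of its points with $b>0$, and near $(\mu_L,0)$, the set $\mathcal Z$
is the graph of an analytic function $b\mapsto\mu$ defined on an open interval.
\end{proposition}

\begin{proof}
If $b>0$, then $\partial_\mu S=\psi'(0)/b>0$ by Proposition \ref{prop:trans}.
For $b=0$, the function $S(\mu,0)=\omega\sin(\omega\ell)$ has a simple zero at
$\mu_L$. In both cases Theorem \ref{thm:ift} shows that $\{S=0\}$ is locally an
analytic graph over $b$.

It remains to check that \eqref{open} persists on this graph. For a small fixed
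$\varepsilon>0$ and all nearby parameters, continuity gives $w''>0$ on
$[-\ell,-\ell+\varepsilon]$, $w''<0$ on $[-\varepsilon,0]$, and $w'>0$ on
$[-\ell+\varepsilon,-\varepsilon]$. On $\{S=0\}$ we also have
$w'(-\ell)=w'(0)=0$, and \eqref{open} follows.
\end{proof}

\section{Global continuation}\label{sec:global}

\subsection{The curve of smooth waves}

Consider the continuous functions $b\mapsto\mu(b)$, defined on intervals
$[0,\beta)$, such that $\mu(0)=\mu_L$ and $(\mu(b),b)\in\mathcal Z$ for all $b$.
By Proposition \ref{prop:local}, such functions exist and are analytic. Any two
of them agree on their common interval, since the set where they agree is
nonempty, open and closed. They are therefore restrictions of a single maximal
function
\[
\mu:[0,b_*)\to(0,1).
\]
By \eqref{bounds}, $b_*\leqslant\log(1/\delta_0)<\infty$. We write
$\phi_b\bydef\Phi(\cdot\,;\mu(b),b)$.

\begin{proof}[Proof of Theorem \ref{thm:branch}]
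For $s\geqslant0$, put
\[
b=\frac{b_*s}{1+s},\qquad c_s=\sqrt{p'(1)+\mu(b)},\qquad
\rho_s=R_{\mu(b)}(\phi_b).
\]
These pairs solve \eqref{main}. At $s=0$ we have $\mu=\mu_L$ and
$\delta_0<\rho_0=1<a_{\mu_L}$. For $s>0$, the pair $(\mu(b),\phi_b)$ is a smooth
wave. Hence (i)--(iii) follow from Proposition \ref{prop:shape}.

The curve is injective because $b=-\min\mathcal H^{-1}(\rho_s)$. By Theorem
\ref{thm:flow}, $\rho_s(x)$ is jointly analytic in $(s,x)$. As $\T$ is compact,
Cauchy's estimates show that its Taylor series in $s$ converges locally in every
$C^k(\T)$. This proves (iv).
\end{proof}

\subsection{The singular wave}

By Lemma \ref{lem:compact}, every sequence $b_n\to b_*$ in $(0,b_*)$ has a
subsequence along which $(\mu(b_n),\phi_{b_n})$ converges to a wave of depth
$b_*$. We call any wave obtained in this way a \emph{limiting wave}.

\begin{proposition}[The end of the curve]\label{prop:end}
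Every limiting wave is peaked.
\end{proposition}

\begin{proof}
Suppose that a limiting wave $(\mu_*,\phi_*)$ is smooth. Then
$(\mu_*,b_*)\in\mathcal Z$. Near this point, $\mathcal Z$ is the graph of an
analytic function $\nu$ on an open interval $I\subset(0,\infty)$ containing
$b_*$. Along the sequence that defines the limiting wave, $\mu(b_n)=\nu(b_n)$
for large $n$. By Proposition \ref{prop:local}, the set where $\mu=\nu$ is open
and closed in $I\cap(0,b_*)$, so it is all of that interval. Thus $\nu$ extends
$\mu$ beyond $b_*$, which contradicts maximality.
\end{proof}

Propositions \ref{prop:end} and \ref{prop:corner} already give the singular wave
as a subsequential limit, which is the statement of \cite{GHHR}. The next lemma
serves only to remove the extraction.

\begin{lemma}[Uniqueness of the limit]\label{lem:unique}
There is only one limiting wave.
\end{lemma}

\begin{proof}
For $\nu\in(0,1)$, write $a=a_\nu$, $\tau=\tau_\nu$ and $m=R_\nu(-b_*)$.
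Substituting $t=F_\nu(\xi)$ and integrating by parts, we find
\[
N(\nu)\bydef\int_{-b_*}^{\tau}g_\nu(t)\ud t
=a\tau+mb_*-\int_m^aF_\nu(\xi)\ud\xi-\e^{\tau}+\e^{-b_*}.
\]
Since $F_\nu'(a)=0$, we have $\mathrm d\tau/\mathrm d\nu=A'(a)$. When we
differentiate $N$, the terms containing the derivatives of $a$ and $m$ cancel,
and we are left with
\[
N'(\nu)=A'(a)(a-\e^\tau)-A(a)+A(m).
\]
If $(\nu,\phi)$ is a peaked wave of depth $b_*$, then $N(\nu)=0$ by
\eqref{energy}, and $N'(\nu)>0$ by \eqref{key} at $x=0$. Every cluster value of
$\mu(b)$ as $b\to b_*$ is therefore an isolated zero of $N$. These cluster
values form an interval, because $\mu$ is continuous. So there is only one, and
a wave is determined by its parameter and its depth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
By Lemmas \ref{lem:compact} and \ref{lem:unique}, $(c_s,\rho_s)$ converges in
$\R\times C(\T)$ to the speed $c_\infty$ and the density $\rho_\infty$ of the
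limiting wave $(\mu_*,\phi_*)$. This pair solves \eqref{main}, with
$\mathcal H^{-1}(\rho_\infty)=\phi_*$, and $\rho_\infty>\delta_0$ by
\eqref{bounds}. The wave is peaked by Proposition \ref{prop:end}, so
$\rho_\infty=a^*(c_\infty)$ on $L\Z$. Proposition \ref{prop:corner} gives the
remaining assertions.
\end{proof}

\appendix
\section{Analytic toolkit}

Both statements below can be found in \cite[Chapter X]{Die}.

\begin{theorem}[Implicit functions]\label{thm:ift}
Let $f$ be a real-valued analytic function near $(y_0,z_0)\in\R\times\R^d$, with
$f(y_0,z_0)=0$ and $\partial_yf(y_0,z_0)\neq0$. In some neighborhood of
$(y_0,z_0)$, the zero set of $f$ is the graph $y=Y(z)$ of an analytic function
defined near $z_0$.
\end{theorem}

\begin{theorem}[Dependence on data and parameters]\label{thm:flow}
Let $f$ be an analytic map from an open subset of $\R^n\times\R^d$ to $\R^n$,
and fix $x_0\in\R$. Let $y(x;y_0,z)$ be the unique maximal solution of
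$y'=f(y,z)$ with $y(x_0)=y_0$. Then the set of $(x,y_0,z)$ where it is defined
is open, and $y$ is analytic on that set.
\end{theorem}

\end{document}
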